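\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\setdefaultenum{\upshape (i)}{}{}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}\newcommand{\q}{\lie q}\newcommand{\p}{\lie p}
\newcommand{\f}{\lie f}\newcommand{\h}{\lie h}\newcommand{\n}{\lie n}
\newcommand{\m}{\lie m}\newcommand{\s}{\lie s}\newcommand{\z}{\lie z}
\newcommand{\lk}{\lie k}\newcommand{\lv}{\lie l}\newcommand{\lr}{\lie r}
\newcommand{\lt}{\lie t}\newcommand{\ld}{\lie d}
\newcommand{\C}{{\mathbb C}}\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{\mathbf A}\newcommand{\bQ}{\mathbf Q}\newcommand{\bL}{\mathbf L}
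\newcommand{\vp}{\varphi}
\newcommand{\ST}{\textsc{st}}\newcommand{\SST}{\textsc{sst}}\newcommand{\SKT}{\textsc{skt}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\LARGE\bfseries Strong torsion geometry beyond compact groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that an odd-dimensional reductive Lie group admits a left-invariant strong Sasaki with torsion (\SST) structure if and only if each of its non-compact simple factors is of Hermitian type, and we find all the almost contact structures that occur. For an arbitrary Lie group, the same condition on the Levi factor is necessary.

Both results hold also for strong K\"ahler with torsion (\SKT) structures, with no regularity assumption on the complex structure. The main tool is a holomorphic fibration of any simply connected \SKT{} Lie group over a homogeneous bounded domain.
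\end{abstract}

\section{Introduction}

Connections with skew-symmetric torsion owe much of their popularity to string theory, where the torsion plays the part of a field strength \cite{Strominger}. Asking for it to be closed leads, in even dimensions, to \SKT{} or pluriclosed geometry. Building on work of Friedrich and Ivanov \cite{FI}, Conti and Madsen \cite{CM} introduced the odd-dimensional counterpart, \SST{} geometry. They proved that every odd-dimensional compact connected Lie group has a left-invariant \SST{} structure \cite[Theorem 2.8]{CM}, in analogy with the even-dimensional result of \cite{Spindel}. It is natural to ask which other Lie groups have one.

The compact case is by now well understood; see \cite{BFFG} for flat \SST{} manifolds, \cite{LM} for \SKT{} metrics on compact semisimple groups, and \cite{FGV,Lauret} for compact homogeneous spaces. For non-compact groups, the closest result is due to Kwong \cite{Kwong}. He considers semisimple groups with a \emph{regular} complex structure, meaning one that is also right-invariant under a Cartan subgroup. He shows that such a structure with an \SKT{} metric exists precisely when the dimension is even and all simple factors are compact or Hermitian. Regularity is automatic for groups of inner type \cite{Snow}, but not in general \cite{FGM}. The group $SL(2,\C)$ was settled separately in \cite{KM}.

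In this paper we assume neither regularity nor semisimplicity. Theorem~\ref{thm:reductive} shows that an odd-dimensional reductive group is \SST{} if and only if its non-compact simple factors are Hermitian, and lists the underlying almost contact structures. Theorem~\ref{thm:Levi} concerns all Lie groups: a semisimple Lie algebra is the Levi factor of an \SST{} group, or of an \SKT{} group, if and only if each of its simple ideals is compact or Hermitian. We do not classify the possible radicals.

Since no list of left-invariant complex structures is available, we argue by complex analysis. Such a structure makes the group an open orbit in a complex homogeneous space, up to covering. The \SKT{} condition forces a form of pseudoconvexity on this orbit, and Proposition~\ref{prop:fibration} turns this into a fibration over a homogeneous bounded domain. This parallels the theorem of Dorfmeister and Nakajima \cite{DN} on homogeneous K\"ahler manifolds. The fibres are studied in Proposition~\ref{prop:complete}, which fixes the sign of the torsion class on compact subgroups. This sign is what excludes the non-regular structures.

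\section{Strong structures on Lie groups}

In this section we pass from odd to even dimensions, and attach an invariant quadratic form to the torsion. Throughout, Lie groups are connected and structures on them are left-invariant.

\subsection{Basic definitions}

Following \cite{CM}, an \ST{} structure is a normal almost contact metric structure $(g,\xi,\eta,\vp)$ for which $\xi$ is Killing. It is \SST{} if the torsion $c=\eta\wedge d\eta+d\Phi(\vp\cdot,\vp\cdot,\vp\cdot)$ is closed, where $\Phi=g(\vp\cdot,\cdot)$.

The \emph{cylinder} is the Riemannian product with $\R$, with $J\partial_s=\xi$ and $JX=\vp X-\eta(X)\partial_s$. Normality is equivalent to integrability of $J$. For an \ST{} structure one has $c=d\omega(J\cdot,J\cdot,J\cdot)$, where $\omega=g(J\cdot,\cdot)$ \cite[Proposition 3.1]{CM}. So the cylinder over an \SST{} group is an \SKT{} group with the same Levi factor.

From now on, $(g,J)$ is an \SKT{} structure on a real Lie algebra $\g$. This means that $\q=\{X+iJX\colon X\in\g\}$ is a subalgebra of $\g_\C$, and that
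\begin{equation}\label{eq:c}
c(X,Y,Z)=-g([JX,JY],Z)-g([JY,JZ],X)-g([JZ,JX],Y)
\end{equation}
is closed, or equivalently $dd^c\omega=0$. Tensors are extended $\C$-linearly. For $x,y\in\q$, $w\in\g_\C$ and $X\in\g$, we find
\begin{align}
c(x,y,w)&=-i\,d\omega(x,y,w)=g([x,y],w)+g(y,[x,w])-g(x,[y,w]),\label{eq:cqq}\\
c(X,y,\bar y)&=ig([JX,y],\bar y)+ig(y,[JX,\bar y])-g([y,\bar y],X).\label{eq:cXy}
\end{align}

A \emph{$J$-subalgebra} is a $J$-invariant subalgebra of $\g$; it is again \SKT. If $\p\supset\q$ is a subalgebra of $\g_\C$, then $\g\cap\p$ is a $J$-subalgebra. To \emph{conjugate} the structure is to transport $(g,J)$ by an inner automorphism of $\g$. An endomorphism is called \emph{imaginary} if all its eigenvalues lie in $i\R$.

We write $\lr$ for the radical and $\n$ for the nilradical of $\g$. We fix a Levi subalgebra $\lv\cong\g/\lr$, with Cartan decomposition $\lv=\lk\oplus\m$, and a Cartan subalgebra $\lt$ of $\lk$. The simple ideals of $\lv$ are $\lv_j=\lk_j\oplus\m_j$. A non-compact ideal $\lv_j$ is \emph{Hermitian} if $\m_j$ has a $\lk_j$-invariant complex structure. These are the algebras
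\[ \lie{su}(p,q),\quad \lie{so}(2,n),\quad \lie{sp}(n,\R),\quad \lie{so}^*(2n),\quad \lie e_{6(-14)},\quad \lie e_{7(-25)}. \]

\subsection{The torsion class}

By Koszul's theorem, $B\mapsto B([\cdot,\cdot],\cdot)$ identifies the invariant symmetric bilinear forms on a semisimple Lie algebra with its third cohomology. We define the invariant form $B$ on $\g/\lr$ by requiring that $c|_{\lv}$ be cohomologous to $-B([\cdot,\cdot],\cdot)$. It is unchanged when the structure is conjugated.

\begin{lemma}\label{lem:B}
On every semisimple subalgebra $\s\subset\g_\C$, the form $c$ is cohomologous to $-B([\cdot,\cdot],\cdot)$. In particular, $B|_{\s}=0$ if $\s\subset\q$.
\end{lemma}
\begin{proof}
By Malcev's theorem, an inner automorphism takes $\s$ into $\lv_\C$. Inner automorphisms preserve $B$ and act trivially on cohomology. Finally, $c|_{\q}=0$ by \eqref{eq:cqq}.
\end{proof}

\begin{lemma}\label{lem:sl2}
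Let $e\in\q$ and $X=i[e,\bar e]$. Suppose that $X,e,\bar e$ span a copy of $\lie{sl}(2,\C)$ in which $e$ is an eigenvector of $\ad X$, and that $\ad X$ preserves $\q$. Then $B(X,X)=g(X,X)$.
\end{lemma}
\begin{proof}
Both $\ad X$ and $\ad(X+iJX)$ preserve $\q$, hence so does $N=\ad JX$. Also $[X,JX]=J[X,X]=0$. So $y_t=e^{tN}e$ lies in $\q$ and satisfies $[y_t,\bar y_t]=-iX$. It is an eigenvector of $\ad X$, with imaginary eigenvalue.

The equation $dc(X,JX,y_t,\bar y_t)=0$ therefore says that $c(X,y_t,\bar y_t)$ is constant in $t$. By \eqref{eq:cXy},
\[ c(X,y_t,\bar y_t)=i\tfrac{d}{dt}g(y_t,\bar y_t)+ig(X,X). \]
Thus $g(y_t,\bar y_t)$ is a positive affine function on $\R$, hence constant, and $c(X,e,\bar e)=ig(X,X)$. As $\lie{sl}(2,\C)$ has no non-zero exact $3$-forms, Lemma~\ref{lem:B} gives $c(X,e,\bar e)=iB(X,X)$.
\end{proof}

\section{Fibring over a bounded domain}

Let $G_\C$ be the simply connected group with Lie algebra $\g_\C$. We denote by $G,Q,P,F$ the analytic subgroups corresponding to subalgebras $\g,\q,\p,\f$. If $\p\supset\q$, the double coset $G\gamma P$ is open precisely when $\gamma$ lies in
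\begin{equation}\label{eq:open}
\{\gamma\in G_\C\colon\ \g+\Ad(\gamma)\p=\g_\C\}.
\end{equation}
So $GP$ is the connected component of $1$ in this set.

We put $\Omega=GQ$. Let $M$ and $\widetilde Q$ be the universal covers of $G$ and $Q$, and give $M$ its left-invariant Hermitian structure. Multiplication $M\times\widetilde Q\to\Omega$ is a covering, along which we pull back the complex structure of $G_\C$. Since $JX-iX\in\q$, the projection $M\times\widetilde Q\to M$ is then a holomorphic submersion.

\begin{definition}
The structure is \emph{complete} if $\Omega=G_\C$, or equivalently if $\g\cap\Ad(\gamma)\q=0$ for all $\gamma\in G_\C$.
\end{definition}

\paragraph{A continuity principle}
In a pluriclosed manifold, the area of a holomorphic family of discs is pluriharmonic up to boundary terms. This idea underlies the extension theorems of Ivashkovich \cite{Ivashkovich}. In our setting, invariance under $G$ removes the exceptional set. By a \emph{disc} we mean a map that is holomorphic near the closed unit disc $\bar\Delta$.

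\begin{lemma}\label{lem:continuity}
Let $\psi$ be a disc in $G_\C$ with $\psi(\partial\Delta)\subset\Omega$, and let $U$ be the open set of $\gamma\in G_\C$ such that $\gamma\psi(\bar\Delta)\subset\Omega$. If $1\in\bar U$, then $1\in U$.
\end{lemma}
\begin{proof}
Choose an annulus $R=\{r\leqslant|z|\leqslant1\}$ and a coordinate ball $O$ centred at $1$ such that $\gamma\psi(R)\subset\Omega$ for all $\gamma\in\bar O$. Replace $U$ by $U\cap O$. As $U$ is non-empty, the map $(\gamma,z)\mapsto\gamma\psi(z)$ from $\bar O\times R$ to $\Omega$ is trivial on fundamental groups. So it lifts to $M\times\widetilde Q$, and for $\gamma\in U$ the lift extends uniquely over $\bar\Delta$. Projecting to $M$ gives a holomorphic map $h$ on $(\bar O\times R)\cup(U\times\bar\Delta)$.

Take $\chi\geqslant0$ smooth with compact support in $\Delta$, and equal to $1$ near $\{|z|\leqslant r\}$. Put
\[ A(\gamma)=\int_\Delta\chi\,h(\gamma,\cdot)^*\omega,\qquad\gamma\in U. \]
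The form $dd^cA$ is the fibre integral of $dd^c(\chi h^*\omega)$. Since $dd^c\omega=0$, each term of the integrand contains a derivative of $\chi$, and so involves $h$ only on $\bar O\times R$. Hence $dd^cA$ is bounded, and $u=C|\gamma|^2-A$ is plurisubharmonic on $U$ for large $C$.

Suppose that $\gamma_j\in U$ tend to $\gamma\in O$ with $A(\gamma_j)$ bounded. We claim that $\gamma\in U$. As $M$ is homogeneous, Lelong's inequality provides $\delta,\varepsilon>0$ with the following property: a holomorphic curve through the centre of a $\delta$-ball, with boundary outside that ball, has area at least $\varepsilon$ inside it. Our discs $h(\gamma_j,\{|z|\leqslant r\})$ have bounded area, and their boundaries lie in a fixed compact set. So the sets $h(\gamma_j,\bar\Delta)$ all lie in one compact subset of $M$.

For $z\in\bar\Delta$ we have $\Ad(\gamma_j\psi(z))\q=\Ad(h(\gamma_j,z))\q$. Passing to a subsequence, we see that $\Ad(\gamma\psi(z))\q=\Ad(a)\q$ for some $a\in M$. Thus $\gamma\psi(z)\in\bar\Omega$ lies in the set \eqref{eq:open} for $\p=\q$, and hence in its component $\Omega$. This proves the claim.

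It follows that $u$, extended by $-\infty$, is plurisubharmonic on $O$, and not identically $-\infty$. If $1\notin U$, then $u=-\infty$ on $G\cap O$, because $G\Omega=\Omega$. This is impossible, since an open subset of $\g$ is not pluripolar in $\g_\C$.
\end{proof}

For $Y\in\g$, define a lower semicontinuous function $\tau_Y\colon\Omega\to(0,\infty]$ by
\[ \tau_Y(\gamma)=\sup\{t\colon\ \exp(isY)\gamma\in\Omega\text{ for }0\leqslant s\leqslant t\}. \]

\begin{lemma}\label{lem:tau}
The function $-\tau_Y$ is plurisubharmonic or identically $-\infty$.
\end{lemma}
\begin{proof}
Let $\phi$ be a disc in $\Omega$, and $p$ a polynomial with $0<\im p<\tau_Y\circ\phi$ on $\partial\Delta$. It suffices to show that $\im p<\tau_Y\circ\phi$ on $\bar\Delta$. Otherwise, the minimum $t$ of $(\tau_Y\circ\phi)/\im p$ on $\bar\Delta$ lies in $(0,1]$.

Put $\psi(z)=\exp(tp(z)Y)\phi(z)$. Then $\psi(\partial\Delta)\subset\Omega$, and $\exp(-i\varepsilon Y)\psi(\bar\Delta)\subset\Omega$ for small $\varepsilon>0$. By Lemma~\ref{lem:continuity}, $\psi(\bar\Delta)\subset\Omega$. But $\psi(z)\notin\Omega$ at a point where the minimum is attained.
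\end{proof}

\paragraph{The fibration}
We now move plurisubharmonic functions by the flows of $G_\C$, in the spirit of Hirschowitz \cite{Hirschowitz}. Two known results are needed. A complex manifold is Kobayashi hyperbolic if, for each point, it has a bounded plurisubharmonic function that is smooth and strictly plurisubharmonic near that point (Sibony \cite{Sibony}). A homogeneous hyperbolic manifold is biholomorphic to a homogeneous Siegel domain (Nakajima \cite{Nakajima}); in particular, it is contractible.

\begin{proposition}\label{prop:fibration}
There is a subalgebra $\p\supset\q$ such that $P$ is closed, $\Omega P=\Omega$, and $D=\Omega/P$ is a homogeneous bounded domain, possibly a point. Moreover, the $J$-subalgebra $\f=\g\cap\p$ has the following properties:
\begin{compactenum}
\item $\f$ is complete and $P=FQ$;
\item $\f$ acts on $\g/\f$ by imaginary endomorphisms;
\item after conjugating the structure, $\lk\subset\f$.
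\end{compactenum}
\end{proposition}
\begin{proof}
Let $S=\{\delta\in G_\C\colon\Omega\delta=\Omega\}$. This is a closed subgroup containing $Q$. The complex subalgebra $\p=\Lie S\cap i\Lie S$ contains $\q$ and is normalised by $S$. Now $\Omega=GP$ is a component of \eqref{eq:open}, so it is right-invariant under the identity component of the normaliser of $\p$. Hence $\Lie S$ is the normaliser of $\p$, which is complex. So $\Lie S=\p$, and $P$ is closed. Thus $D$ is a complex manifold on which $G$ acts transitively, with $T_oD=\g/\f$ at the base point $o$.

Let $\mathcal P$ be the set of bounded plurisubharmonic functions on $\Omega$. By Liouville's theorem, they descend to $D$. Write $\gamma\sim\gamma'$ if $u(\gamma)=u(\gamma')$ for all $u\in\mathcal P$. This relation is invariant under left translation by $G$. We first show that
\begin{equation}\label{eq:move}
\gamma\sim\gamma',\quad\tau_Y(\gamma)\geqslant2\quad\Longrightarrow\quad\exp(iY)\gamma\sim\exp(iY)\gamma'.
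\end{equation}
Since $-\min(\tau_Y,2)\in\mathcal P$, we have $\tau_Y(\gamma')\geqslant2$. Given $u\in\mathcal P$ with $-1\leqslant u\leqslant0$, set
\[ v=\max\bigl(u(\exp(iY)\,\cdot\,),\,1-\tau_Y\bigr)\ \text{ on }\{\tau_Y>1\},\qquad v=1-\tau_Y\ \text{ elsewhere}. \]
On the boundary of the open set $\{\tau_Y>1\}$ we have $1-\tau_Y\geqslant0$, so the usual gluing lemma gives $v\in\mathcal P$. As $v=u(\exp(iY)\,\cdot\,)$ on $\{\tau_Y\geqslant2\}$, we obtain \eqref{eq:move}.

Next, suppose $1\sim\delta$, and consider $E=\{\gamma\in\Omega\colon\gamma\delta\in\Omega,\ \gamma\sim\gamma\delta\}$. Any two points $\gamma_1,\gamma_2$ close to a given point of $\Omega$ satisfy $\gamma_2=a\exp(iY)\gamma_1$, with $a\in G$ and $\tau_Y(\gamma_1)\geqslant2$. By \eqref{eq:move}, $E$ is open and closed in $\Omega$, so $\Omega\delta\subset\Omega$. The same argument, started at $\gamma=\delta$, gives $\Omega\delta^{-1}\subset\Omega$. Therefore $\delta\in S$.

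Now suppose that $X\in\g$ satisfies $du_o(X)=0$ for all smooth $u\in\mathcal P$. Applying this to translates of $u$, we get $u(a\exp tX)=u(a)$ for all $a\in G$ and $t\in\R$. An arbitrary $u\in\mathcal P$ becomes smooth on $D$ after convolution with a non-negative test function on $G$. So it satisfies the same identity for almost all $a$. It then does so for all $a$, since a plurisubharmonic function equals its essential upper limit at each point. Thus $1\sim\exp tX$, and $X\in\f$.

Consequently, there are finitely many smooth $u_j\in\mathcal P$ whose differentials span $T_o^*D$. The function $\sum e^{u_j}$ is strictly plurisubharmonic near $o$. By the theorems of Sibony and Nakajima, $D$ is a homogeneous Siegel domain, and so is biholomorphic to a bounded domain.

For $\gamma\in P\subset\Omega$ we have $\f\oplus\Ad(\gamma)\q=\p$. Since $\f_\C\subset\p$, this shows that $\f$ is complete. It also shows that all double cosets $F\gamma Q$ are open in $P$, which proves (i). The isotropy groups of $\operatorname{Aut}(D)$ are compact, which gives (ii). As $D$ is contractible, they are maximal compact. The subgroup of $G_\C$ generated by $\lk$ is compact, since a real form of a complex semisimple group has finite centre. It therefore fixes a point of $D$, and (iii) follows.
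\end{proof}

\section{Complete structures}

We turn to the fibres. The definition of completeness has three immediate consequences. Firstly, $J$-subalgebras of a complete algebra are complete. Secondly, any $G_\C$-conjugate of $\q$ is obtained by conjugating the structure. Thirdly, the covering $M\times\widetilde Q\to G_\C$ is a diffeomorphism, so that
\begin{equation}\label{eq:E}
\text{every tangent vector of $M$ is tangent to a holomorphic map $\C\to M$.}\tag{E}
\end{equation}

\paragraph{Solvable algebras}
The first lemma borrows the description of \SKT{} structures by isotropic subbundles of $T\oplus T^*$ (cf.\ \cite{Gualtieri}). We use the fact that a horizontal holomorphic map from $\C$ to a period domain is constant \cite[\S9]{GS}.

\begin{lemma}\label{lem:abelian}
Assume \eqref{eq:E}, and let $V$ be a $J$-invariant Abelian ideal. Then $\g$ acts on $V$ by skew-symmetric maps, and $c(\g,V,V)=0$.
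\end{lemma}
\begin{proof}
Give $W=V\oplus V^*$ its natural split inner product $\langle\cdot,\cdot\rangle$, and put
\[ \varrho(w)(v+\lambda)=[w,v]-\lambda([w,\cdot])+c(w,v,\cdot),\qquad w\in\g. \]
The equation $dc(w,w',v,v')=0$ says that $\varrho$ is a representation, and it is clearly orthogonal.

Let $\ell=\{v+g(v,\cdot)\colon v\in\q\cap V_\C\}$. This subspace is isotropic, and $\ell\oplus\bar\ell$ is the complexification of the graph of $g$, a maximal positive subspace of $W$. So $\ell\subset\ell^\perp\subset W_\C$ is a polarised Hodge filtration of weight two. For $x\in\q$, $w\in\g_\C$ and $v,v'\in\q\cap V_\C$, equation \eqref{eq:cqq} gives
\begin{align*}
c(x,v,\cdot)|_V&=g([x,v],\cdot)+g(v,[x,\cdot]),\\
c(w,v,v')&=g(v,[w,v'])-g([w,v],v').
\end{align*}
These say that $\varrho(\q)\ell\subset\ell$ and $\varrho(\g_\C)\ell\subset\ell^\perp$. In other words, the map $a\mapsto\varrho(a)\ell$ from $M$ to the period domain is holomorphic and horizontal. By \eqref{eq:E}, it is constant.

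Hence $\varrho(\g)$ preserves the graph of $g$ and its orthogonal complement, the graph of $-g$. This means that $c(w,v,v')=\pm\bigl(g([w,v],v')+g(v,[w,v'])\bigr)$ for both signs and all $v,v'\in V$.
\end{proof}

For a nilpotent \SKT{} Lie algebra, the centre is $J$-invariant \cite[Proposition 3.1]{EFV} and contains the derived algebra \cite{AN}. This enters the next step.

\begin{lemma}\label{lem:nil}
Assume \eqref{eq:E}. If $\g$ is solvable and $J\n=\n$, then $\ad X$ is imaginary for all $X\in\g$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:abelian} applies to the centre $\z$ of $\n$, and $\g$ acts trivially on $\g/\n$. It remains to consider $V=\n/\z$.

For $Z\in\z$ and $y,y'\in\n$, we have $c(Z,y,y')=-g(Z,[Jy,Jy'])$. This trilinear form is $\g$-invariant, because $dc(X,Z,y,y')=0$ and $c(\g,\z,\z)=0$. The form $g(Z,[y,y'])$ is invariant too. So
\[ \Psi_Z(y,y')=g(Z,[y,y']+[Jy,Jy']) \]
defines an equivariant map from $\z$ to $\Lambda^2V^*$, with values in the forms of type $(1,1)$.

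Let $\mathcal C$ be the open convex cone of those $Z$ for which $\Psi_Z(\cdot,J\cdot)$ is positive definite. As in \cite[\S3]{AN}, the equation $dc(y,Jy,y',Jy')=0$ reads
\[ 2g([y,Jy],[y',Jy'])=|[y,y']|^2+|[y,Jy']|^2+|[Jy,y']|^2+|[Jy,Jy']|^2. \]
Hence $\sum[y_j,Jy_j]\in\mathcal C$ for any basis $y_j$ of $\n$. The cone $\mathcal C$ is a connected component of the set where $\Psi_Z$ is non-degenerate, so $\Ad(M)$ preserves it. Since $\Ad(M)$ acts orthogonally on $\z$, averaging gives a fixed vector $Z\in\mathcal C$.

Now $\Ad(M)$ preserves the symplectic form $\Psi_Z$, and $\q$ preserves the definite Lagrangian $V^{0,1}$. So $a\mapsto\Ad(a)V^{0,1}$ is a holomorphic map from $M$ to Siegel's bounded domain. By \eqref{eq:E}, it is constant. Thus $\Ad(M)$ preserves the inner product $\Psi_Z(\cdot,J\cdot)$ on $V$.
\end{proof}

To remove the condition on $\n$, we put $\q$ in good position relative to a torus. We refer to \cite{Borel} for the facts on algebraic groups used below. Given a $J$-subalgebra $\f$, let $\bA$ and $\bQ$ be the Zariski closures in $GL(\g_\C)$ of the groups generated by $\exp\ad\f_\C$ and $\exp\ad(\q\cap\f_\C)$. Note that $\bQ$ preserves $\q$.

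\begin{lemma}\label{lem:torus}
Let $\f$ be complete, and let $T$ be a maximal torus of $\bA$. After conjugating the structure by an element of $F$, the torus $T$ contains a maximal torus of $\bQ$. If $\ad_\g X$ is imaginary for all $X\in\f$, then in fact $T\subset\bQ$.
\end{lemma}
\begin{proof}
Some element of $\bA$ conjugates a maximal torus of $\bQ$ into $T$. As $\bA=Z_{\bA}(T)[\bA,\bA]$, we may take it in $[\bA,\bA]$, which lies in the group generated by $\exp\ad\f_\C$. By completeness, it then belongs to $\Ad(F)\bQ$. This proves the first assertion.

For the second, consider the sum of the composition factors of the $\f$-module $\g$. Here $\f$ acts through a reductive algebra with semisimple centre, and by imaginary endomorphisms. So the image of $F$ has compact closure $L$, and the reductive quotient $\bL$ of $\bA$ is the complexification of $L$.

Let $\q'$ be the Lie algebra of the image $\bQ'$ of $\bQ$ in $\bL$. The space $\q'+\bar\q'$ contains the image of $\f_\C$, and so contains $\Lie[\bL,\bL]$. Its image in the Lie algebra of the torus $\bL/[\bL,\bL]$ is algebraic, hence is everything. Thus $\q'+\bar\q'=\Lie\bL$, and the compact group $L$ has an open orbit in $\bL/\bQ'$. So $\bL/\bQ'$ is compact and $\bQ'$ is parabolic. In particular, $\bQ$ and $\bA$ have the same rank.
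\end{proof}

\begin{lemma}\label{lem:solvable}
If $\g$ is solvable and complete, then $\ad X$ is imaginary for all $X\in\g$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:torus} with $\f=\g$ and $T$ defined over $\R$. Let $\rho(X)\in\Lie T$ be the component of $\ad X$ in the decomposition $\bA=T\ltimes\bA_u$. For $X\in\g$, this is a semisimple derivation of $\g$ with the same eigenvalues as $\ad X$, and with image in $[\g,\g]\subset\n$. The kernel of $\rho$ is $\n$.

By the lemma, $\rho(\q)\subset\Lie\bQ$ preserves $\q$. For $X\in\n$ we have $\rho(X+iJX)=i\rho(JX)$. So $\ld=\rho(J\n)$ consists of derivations commuting with $J$.

We claim that each $\delta=\rho(X)\in\ld$ is imaginary. The real parts of its eigenvalues define a $J$-invariant grading $\g=\bigoplus\g_\lambda$. Suppose that $\lambda\neq0$ occurs, and take $|\lambda|$ maximal. Then $\g_\lambda$ is a $J$-invariant Abelian ideal in the complete algebra $\g_0\oplus\g_\lambda$. Let $X_0$ be the component of $X$ in $\g_0$. As $X-X_0\in\delta(\g)\subset\n$, we have $\rho(X_0)=\delta$, so $\ad X_0-\delta$ is nilpotent. Hence $\ad X_0$ has trace $\lambda\dim\g_\lambda$ on $\g_\lambda$, contradicting Lemma~\ref{lem:abelian}.

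Thus $\exp\ld$ has compact closure. The \SKT{} condition is linear in $g$, so by averaging we may assume that $\ld$ preserves $g$. Then $\g\rtimes\ld$ acts on $M$ by holomorphic Killing fields, with isotropy algebra $\ld$. Choose a linear projection $\pi\colon\rho(\g)\to\ld$, and put
\[ \g'=\{X-\pi\rho(X)\colon X\in\g\}\subset\g\rtimes\ld. \]
This is a complement to $\ld$, and it is an ideal because it contains $\n$. So the corresponding group has open orbits in $M$, and acts simply transitively. Hence $\g'$ is an \SKT{} Lie algebra with the same Hermitian manifold $M$, and it satisfies \eqref{eq:E}.

The non-zero eigenvalues of $X-\pi\rho(X)$ on $\g'$ are those of $(1-\pi)\rho(X)$ on $\g$. So the nilradical of $\g'$ corresponds to $\rho^{-1}(\ld)=\n+J\n$, which is $J$-invariant. By Lemma~\ref{lem:nil}, $(1-\pi)\rho(X)$ is imaginary. It commutes with $\pi\rho(X)\in\ld$, so $\rho(X)$ is imaginary too.
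\end{proof}

\paragraph{The general case}
The second case in the next proof uses a factorisation argument of the kind found in \cite{Onishchik}.

\begin{proposition}\label{prop:complete}
If $\g$ is complete, then $\ad X$ is imaginary for all $X\in\g$. In particular, $\lv$ is compact. Moreover, $B$ is positive definite.
\end{proposition}
\begin{proof}
We prove the first assertion by induction on $\dim\g$. By Lemma~\ref{lem:solvable}, we may assume $\lv\neq0$. Let $\q_{\lv}$ be the image of $\q$ in $\lv_\C$.

Suppose first that $\q_{\lv}$ lies in a proper parabolic subalgebra, with preimage $\p\subset\g_\C$. An Iwasawa subalgebra of $\lv$ is solvable, so it lies in some conjugate of $\p$. By completeness, we may conjugate the structure so that it lies in $\p$. The induction hypothesis applies to the proper $J$-subalgebra $\g\cap\p$, which contains both $\lr$ and this Iwasawa subalgebra. It follows that $\lv$ is compact, and that $\ad X$ is imaginary for $X\in\lr$. The same holds for $X'\in\lv$, by compactness. It then holds for $X'+X$, by Lie's theorem applied to $\R X'+\lr$.

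Suppose next that $\q_{\lv}$ lies in no proper parabolic subalgebra. We shall reach a contradiction. The algebraic hull of $\q_{\lv}$ has no unipotent radical, by the Borel--Tits theorem, and no central torus. So $\q_{\lv}$ is semisimple, and is the image of a Levi subalgebra $\s\subset\q$. By completeness, we may assume that $\s\subset\lv_\C$, and that $\s$ is the complexification of a subalgebra $\lie u_1$ of the compact form $\lie u=\lk\oplus i\m$. Then $\lv_\C=\s\oplus\bar\s$, so $\lv$ is a $J$-subalgebra. Also $\lie u=\lie u_1\oplus\lie u_2$, where $\lie u_2=\bar{\lie u}_1$.

For the corresponding simply connected compact groups, multiplication $U_1\times U_2\to U$ is a covering, hence a diffeomorphism. So restriction $H^3(\lv_\C)\to H^3(\s)\oplus H^3(\bar\s)$ is injective. As $c$ vanishes on $\s$ and $\bar\s$, we get $c|_{\lv}=db$ for a real $2$-form $b$ on $\lv$.

Put $\Theta=b+i\omega$. By \eqref{eq:cqq}, $d\Theta(x,y,\cdot)=0$ for $x,y\in\s$. This says that $x\mapsto\Theta(x,\cdot)$ is a $1$-cocycle on $\s$ with values in $\lv_\C^*$. By Whitehead's lemma, $\Theta(x,\cdot)=\lambda([x,\cdot])$ for some $\lambda\in\lv_\C^*$. Evaluating on the pair $X\pm iJX$ and taking imaginary parts, we find
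\[ g(X,X)=\im\lambda([X,JX]),\qquad X\in\lv. \]
Let $Z\in\lv$ be dual to $\im\lambda$ under the Killing form. The right-hand side vanishes whenever $[Z,X]=0$, which is the required contradiction.

It remains to determine the sign of $B$. By Lemma~\ref{lem:torus}, we may assume that $\ad\lt$ preserves $\q$. Take a root $\alpha$ of a given simple ideal of $\lv$, with root vector $e$. Since $\q_{\lv}$ is $\lt$-invariant and $\q_{\lv}+\bar\q_{\lv}=\lv_\C$, we may assume $e\in\q_{\lv}$, after replacing $\alpha$ by $-\alpha$ if necessary. So $\q$ contains a vector $e+v$, where $v$ lies in the $\lt$-weight space $\n_\alpha\subset\n_\C$.

The unipotent group $\exp\ad\n_0$, where $\n_0$ is the zero weight space, acts on $e+\n_\alpha$. By the representation theory of $\lie{sl}(2,\C)$, we have $[\n_0,e]=\n_\alpha$, so the orbit of $e$ is open. Orbits of unipotent groups are closed, so it contains $e+v$. Using completeness once more, we may therefore assume that $e\in\q$, with $\q$ still $\lt$-invariant. Lemma~\ref{lem:sl2} now gives $B(X,X)>0$ for $X=i[e,\bar e]$. An invariant form on a compact simple ideal is a multiple of the Killing form, so $B$ is positive definite.
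\end{proof}

\section{Left-invariant SST structures}

We can now drop completeness and draw the conclusions.

\paragraph{The Levi factor}

\begin{proposition}\label{prop:structure}
For any \SKT{} Lie algebra, $\q$ is solvable and each $\lv_j$ is compact or Hermitian. After conjugating the structure, $\ad\lt$ preserves $\q$, and the image of $\q$ in each non-compact $\lv_{j,\C}$ lies in $\lk_{j,\C}\oplus\m_j^+$, where $\m_j^+$ is an eigenspace of an invariant complex structure on $\m_j$.
\end{proposition}
\begin{proof}
Take $\p$ and $\f\supset\lk$ as in Proposition~\ref{prop:fibration}. By that result and Proposition~\ref{prop:complete}, $\ad_\g X$ is imaginary for all $X\in\f$, and $B$ is positive definite on $[\lk,\lk]$. By Lemma~\ref{lem:torus}, we may assume that $\ad\lt$ preserves $\q$; the conjugation involved does not change $\p$ or $\f$.

We first show that $\q$ cannot project onto $\lv_{j,\C}$ if $\lv_j\cong\lie{sl}(2,\R)$. If it did, then $\lt$-invariance would imply that $\q'=\q\cap(\lv_{j,\C}+\lr_\C)$ also projects onto $\lv_{j,\C}$. Let $X$ span $\lk_j$. By \cite{Mostow}, $\q'$ has a Levi subalgebra $\s'\cong\lie{sl}(2,\C)$ that is invariant under the compact group $\exp(\R\ad X)$. On $\s'$ we have $\ad X=\ad X'$ for some $X'\in\s'$.

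Then $[X,X']=0$, and $X-X'\in\lr_\C\cap[\g_\C,\g_\C]$. In a faithful representation of $\g_\C$, the difference $X-X'$ is therefore nilpotent. But $X$ and $X'$ act semisimply, being semisimple elements of semisimple subalgebras. So $X=X'\in\g\cap\q=0$, which is absurd.

Next write $B=\sum\beta_\nu\kappa_\nu$, where the $\kappa_\nu$ are the Killing forms of the simple ideals of $\lv_\C$. Unless $\lv_j\cong\lie{sl}(2,\R)$, we have $[\lk_j,\lk_j]\neq0$. Positivity of $B$ then gives $\re\beta_\nu<0$ for the simple ideals of $\lv_{j,\C}$; there is either one of these, or a conjugate pair.

Suppose that $\s\subset\q$ is a simple subalgebra. Each $\kappa_\nu$ pulls back to $m_\nu$ times the Killing form of $\s$, where the $m_\nu\geqslant0$ are not all zero. By the above, $m_\nu=0$ for the ideals coming from $\lie{sl}(2,\R)$. So $\re\sum\beta_\nu m_\nu<0$, which contradicts Lemma~\ref{lem:B}. Hence $\q$ is solvable.

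Finally, let $\lv_j$ be non-compact, and let $\p_j$ be the image of $\p$ in $\lv_{j,\C}$. Suppose that $\p_j=\lv_{j,\C}$. The image of $\q$ lies in a Borel subalgebra $\lie b$, and $\lie b+\bar{\lie b}=\lv_{j,\C}$. Thus $\lie b\cap\bar{\lie b}$ is a Cartan subalgebra. As $P=FQ$, every Borel subalgebra is conjugate to $\lie b$ under the real group, and has the same property. This fails for one that contains an Iwasawa subalgebra of $\lv_j$, since the latter is not Abelian.

So $\p_j=\lk_{j,\C}\oplus\m_j^+$, where $\m_j^+$ is a proper $\lk_j$-submodule of $\m_{j,\C}$ which, together with its conjugate, spans $\m_{j,\C}$. Since $\m_j$ is irreducible, this sum is direct, and it defines an invariant complex structure on $\m_j$.
\end{proof}

\paragraph{Reductive groups}
Let $\g=\z\oplus\lv$ be reductive, with centre $\z$, and let $\kappa_j$ be the Killing form of $\lv_j$. If each $\lv_j$ is compact or Hermitian, then $\h=\z\oplus\lt$ is a Cartan subalgebra. A system of positive roots is \emph{holomorphic} if the positive root spaces in $\m_\C$ span a $\lk$-submodule. Such systems exist. The metrics constructed below extend those of \cite[Theorem 2.8]{CM} and \cite[Theorem C]{Kwong}.

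\begin{theorem}\label{thm:reductive}
An odd-dimensional connected reductive Lie group admits a left-invariant \SST{} structure if and only if each of its non-compact simple factors is Hermitian.

In that case, a left-invariant almost contact structure $(\xi,\eta,\vp)$ underlies a left-invariant \SST{} structure if and only if, up to an inner automorphism:
\begin{compactenum}
\item $\xi\in\h$ and $\vp(\h)\subset\h$, the form $\eta$ vanishes on the root spaces, and $\vp=\mp i$ on $\g_{\pm\alpha}$ for all $\alpha$ in a holomorphic positive system;
\item $\h$ has an inner product, compatible with $(\xi,\eta,\vp)$, whose restriction to $\lt$ is $-\sum b_j\kappa_j$ for some $b_j>0$.
\end{compactenum}
\end{theorem}
\begin{proof}
Given an \SST{} structure, apply Proposition~\ref{prop:structure} to the cylinder $\R\oplus\g$. The simple factors are as stated, and we may assume that $\ad\lt$ commutes with $J$. So $J$ preserves the zero weight space $\hat\h=\R\oplus\h$ and each root space. The roots occurring in $\q$ form a closed set that contains exactly one of each pair $\pm\alpha$. This is a positive system, and it is holomorphic by the last part of the proposition. Since $\xi=J\partial_s$, we obtain (i).

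Let $e\in\q$ be a root vector. The roots are imaginary on $\hat\h$, so \eqref{eq:cXy} gives
\begin{equation}\label{eq:root}
c(Y,e,\bar e)=-g([e,\bar e],Y),\qquad Y\in\hat\h.
\end{equation}
On $\lv$ we have $c=-B([\cdot,\cdot],\cdot)+db$ for some $2$-form $b$, and $db(Y,e,\bar e)=-b([e,\bar e],Y)$ for $Y\in\lt$. The vectors $[e,\bar e]$ span $\lt_\C$, so $g=B+b$ on $\lt$. Taking symmetric parts gives $g=B$ on $\lt$, which is (ii).

Conversely, assume (i) and (ii), and put $B=-\sum b_j\kappa_j$. Then $\q$ is a subalgebra, so the structure is normal. Extend the inner product on $\h$ to an indefinite metric $g_0$ on $\g$, by making the root spaces orthogonal to $\h$ and using $B$ on their sum. Put
\[ g=g_0+\sum2b_j\,\kappa_j|_{\m_j}. \]
This metric is positive definite, compatible and $\ad\h$-invariant, so $\xi$ is Killing.

As the positive system is holomorphic, $J|_{\m_j}=\ad Z_j$ for some $Z_j$ in the centre of $\lk_j$. So the fundamental forms of $g$ and $g_0$ differ by the exact form $\sum2b_j\kappa_j(Z_j,[\cdot,\cdot])$, and we may compute $c$ using $g_0$.

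By $\lt$-invariance, the only components of $c$ are those in \eqref{eq:root} and those on root vectors $e_\alpha,e_\beta,e_\gamma$ with $\alpha+\beta+\gamma=0$. The three roots do not all have the same sign, so \eqref{eq:c} gives $c(e_\alpha,e_\beta,e_\gamma)=-B([e_\alpha,e_\beta],e_\gamma)$. Let $z_a$ be a basis of $\R\oplus\z$, with dual forms $z^a$ vanishing on $\lv$. We conclude that
\[ c=-B([\cdot,\cdot],\cdot)+\sum_az^a\wedge d\bigl(g(z_a,\cdot)\bigr), \]
which is closed.

Finally, structures satisfying (i) and (ii) exist. Indeed, $\h$ has odd dimension, so it suffices to extend $B|_{\lt}$ to an inner product on $\h$ and to choose a compatible almost contact structure there.
\end{proof}

\begin{remark}
The argument on the cylinder applies verbatim to any even-dimensional reductive group, with $J$ in place of $\vp$. In particular, a left-invariant complex structure on a reductive group that admits a left-invariant \SKT{} metric is regular. So \cite[Theorem C]{Kwong} accounts for all left-invariant complex structures on semisimple groups that admit such a metric.
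\end{remark}

\paragraph{Arbitrary groups}

\begin{theorem}\label{thm:Levi}
For a real semisimple Lie algebra $\lv$, the following are equivalent:
\begin{compactenum}
\item $\lv$ is the Levi factor of a Lie group with a left-invariant \SST{} structure;
\item $\lv$ is the Levi factor of a Lie group with a left-invariant \SKT{} structure;
\item each simple ideal of $\lv$ is compact or Hermitian.
\end{compactenum}
\end{theorem}
\begin{proof}
The cylinder shows that (i) implies (ii), and Proposition~\ref{prop:structure} shows that (ii) implies (iii). Given (iii), apply Theorem~\ref{thm:reductive} to whichever of $\lv$ and $\R\oplus\lv$ has odd dimension.
\end{proof}

\begin{example}
The groups $SU(2,2)$, $Sp(3,\R)$ and $E_{7(-25)}$ have left-invariant \SST{} structures, whereas $SL(2n,\R)$, $n\geqslant2$, has none. The Poincar\'e group and the affine groups of $\R^n$, $n\geqslant3$, have no left-invariant \SKT{} structure. Nor does the product of any of these with another Lie group.
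\end{example}

\begin{remark}
The hypotheses of Theorem~\ref{thm:Levi} cannot be relaxed in the obvious ways.
\begin{compactenum}
\item The torsion must be closed. On $\R\times SO_0(1,4)$, take $(\xi,\eta,\vp)$ as in Theorem~\ref{thm:reductive}(i), but for an arbitrary positive system. Any compatible $\ad\h$-invariant metric then gives an \ST{} structure.
\item Simple transitivity cannot be replaced by transitivity. The group $GL^+(n,\R)\ltimes S^2\R^n$ has Levi factor $\lie{sl}(n,\R)$, and acts transitively by holomorphic isometries on Siegel's upper half-space, which is K\"ahler.
\item For a given non-reductive group, the condition on the Levi factor is not sufficient. By \cite{AN}, it is already insufficient for $3$-step nilpotent groups.
\end{compactenum}
\end{remark}

\end{document}
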